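\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\Po{\mathscr P}
\def\U{\mathrm U}
\def\X{\mathtt X}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\rr{{\rm r}}
\def\ac{{\rm ac}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum walks with an arbitrary coin:\\ asymptotic velocity and weak limit theorem}
\author{Claude}
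\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the absolutely continuous states of every one-dimensional quantum walk
move ballistically, and we give a necessary and sufficient condition on the coin for
these states to satisfy a weak limit theorem. The asymptotic speed is the reciprocal of
the density of states. The condition holds for coins converging at $\pm\infty$ at no
prescribed rate, and almost surely for ergodic coins. If the coin is within $O(1/|x|)$
of a coin of bounded variation, the weak limit theorem holds for all initial states.
This rate is optimal: the theorem can fail at the rate $h(|x|)/|x|$, however slowly $h$
tends to infinity.
\end{abstract}

\textbf{2010 Mathematics Subject Classification:} 46N50, 47A40, 42C05, 60F05.

\smallskip

\textbf{Keywords:} Quantum walks, weak limit theorem, density of states, ballistic
transport, singular continuous spectrum

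\section{Introduction}

This paper deals with the long-time behaviour of one-dimensional quantum walks with a
position-dependent coin. Their evolution operator is $U:=SC$ in $\H:=\ell^2(\Z,\C^2)$,
where
$$
(S\Psi)(x):=\begin{pmatrix}\Psi^{(0)}(x+1)\\ \Psi^{(1)}(x-1)\end{pmatrix},\qquad
(C\Psi)(x):=C(x)\Psi(x),\quad C(x)\in\U(2).
$$
For a normalised initial state $\Psi$, the position $\X_n$ at time $n$ has the law
$\P(\X_n=x)=\|(U^n\Psi)(x)\|^2$. We say that the weak limit theorem holds for $\Psi$ if
$\X_n/n$ converges in law as $n\to\infty$.

For constant coins, the weak limit theorem goes back to Konno \cite{Kon}; see also
\cite{GJS}. Suzuki \cite{Suz} extended it to short-range perturbations. Richard, Suzuki
and Tiedra de Aldecoa \cite{RST} proved it for anisotropic coins satisfying
\begin{equation}\label{eq_SR}
C(x)=C_\ell+O(|x|^{-1-\varepsilon})~~\hbox{as $x\to-\infty$},\qquad
C(x)=C_\rr+O(|x|^{-1-\varepsilon})~~\hbox{as $x\to+\infty$}.
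\end{equation}
For slower decay, the usual wave operators need not exist \cite{Wad1}. Wada \cite{Wad2}
obtained the theorem for long-range phases that a gauge transformation reduces to the
short-range case. Maeda, Suzuki and Wada \cite{MSW} excluded singular continuous
spectrum for a class of coins of bounded variation, and announced the weak limit
theorem as a future application.

The corresponding question for self-adjoint operators is that of ballistic transport,
surveyed in \cite{DMY}. In one dimension, absolutely continuous spectrum is expected to
imply ballistic transport (see the introduction of \cite{BDFY}). The general results
\cite{Gua,Las} involve an average over time. Asymptotic velocities have been constructed
for particular classes, such as the quasi-periodic operators of \cite{GK}, where the
velocity is expressed through the density of states. For decaying potentials, see
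\cite{DZ,DY}.

Our approach uses no free evolution. If $\rho$ is the density of states, it rests on the
following two facts for a walk on the half-line:
\begin{enumerate}
\item[(i)] in each direction of time, an absolutely continuous state needs at least the
time $\rho x$ to leave the interval $[0,x)$,
\item[(ii)] the total time it spends in $[0,x)$ is at most $2\rho x$.
\end{enumerate}
Together they force the speed to be $1/\rho$. Fact (ii) is Guarneri's counting argument
\cite{Gua} with its sharp constant. Fact (i) is a dynamical relative of the
M\'at\'e--Nevai bound on Christoffel functions \cite{MNT}. The idea of turning such a
one-sided bound into a limit by counting the total mass is taken from Simon's work on
Christoffel--Darboux kernels \cite{Sim09}.

The paper is organised as follows. Section \ref{sec_half} contains the proofs of (i) and
(ii). In Section \ref{sec_general} we consider an arbitrary coin. Theorem
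\ref{thm_general} shows that its absolutely continuous states are ballistic, without
time average. It also shows that they all satisfy the weak limit theorem if and only if,
on each half-line, the limit points of the finite-volume density of states have the same
density $\rho_\ell$, respectively $\rho_\rr$, on the absolutely continuous spectrum of
that half-line. The asymptotic velocity is then
$$
V=\rho_\rr(U)^{-1}P_\rr-\rho_\ell(U)^{-1}P_\ell,
$$
with $P_\ell,P_\rr$ the projections on the states escaping to the left and to the right.

Section \ref{sec_aniso} is devoted to anisotropic coins. Theorem \ref{thm_Konno} gives
the limit distribution found in \cite{RST} with no assumption on the rate of convergence
of the coin, for all states without singular continuous component. Theorem
\ref{thm_all} gives it for all states when the coin is within $O(1/|x|)$ of a coin of
bounded variation. This class contains those of \cite{RST,Wad2,MSW}.

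Finally, Theorem \ref{thm_sharp} in Section \ref{sec_sharp} shows that $O(1/|x|)$ cannot
be replaced by any slower rate, for any limit coin with nonzero diagonal. The same
threshold was found by Kiselev \cite{Kis} for the singular continuous spectrum of
Schr\"odinger operators; the absence of such spectrum for Verblunsky coefficients of
order $1/n$ is due to Damanik \cite{Dam}. Sections \ref{sec_aniso} and \ref{sec_sharp}
owe their multiscale strategy to these works. A counterexample to the weak limit theorem
requires, in addition, control of the dynamics.

\medskip\noindent
\textbf{Notation.} The canonical basis is $(e_x^j)$, and matrix entries are indexed by
$\{0,1\}$, so that $Ue_x^j=C_{0j}(x)e_{x-1}^0+C_{1j}(x)e_{x+1}^1$. We write $Q$ for the
position operator, and $\chi_I$, $\chi_{<x}$, $\chi_{\ge x}$ for the projections on the
corresponding sites. The spectral measure of $U$ is $E$. The spectral subspaces are
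$\H_{\rm p},\H_\ac,\H_{\rm sc}$, with projections $E_{\rm p},E_\ac,E_{\rm sc}$, and
$\mu_\Psi:=\|E(\cdot)\Psi\|^2$. The normalised Lebesgue measure on the unit circle $\T$
is $m$. With $R(z):=(1-zU)^{-1}$, the Poisson integral of $\mu_\Psi$ is
\begin{equation}\label{eq_Poisson}
\Po_r\mu_\Psi(\zeta)=(1-r^2)\|R(r\bar\zeta)\Psi\|^2
=2\re\langle\Psi,R(r\bar\zeta)\Psi\rangle-\|\Psi\|^2,\quad\zeta\in\T,~r\in[0,1).
\end{equation}
The letter $c$ denotes positive constants that may change from line to line.

\section{Propagation estimates on the half-line}\label{sec_half}

In this section, $U$ stands for the walk $U_+:=S_+C$ in $\ell^2(\N,\C^2)$,
$\N=\{0,1,\dots\}$, where $S_+$ acts as $S$ except that $S_+e_0^0:=e_0^1$. The coin is
arbitrary. Since the walker moves by at most one site per step,
\begin{equation}\label{eq_speed}
\|\chi_{\ge x+j}U^n\Phi\|\le\|\chi_{\ge x}\Phi\|\quad\hbox{and}\quad
\|\chi_{<x-j}U^n\Phi\|\le\|\chi_{<x}\Phi\|\quad\hbox{for $|n|\le j$.}
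\end{equation}
We consider the probability measures $\nu_x:=\frac1{2x}\Tr\big(\chi_{<x}E(\cdot)\big)$,
and fix integers $x_k\to\infty$ such that $\nu_{x_k}$ converges weakly to a measure
$\nu$. Limits in $x$ are taken along this sequence. The density of the absolutely
continuous part of $\nu$ with respect to $m$ is denoted by $\rho$.

We begin with the transmission through a finite interval.

\begin{Lemma}\label{lem_T}
Let $1\le y<x$, $\Gamma:=\chi_{[y,x)}U\chi_{[y,x)}$,
$\Gamma_\infty:=\chi_{\ge y}U\chi_{\ge y}$, and
$$
T_x(z):=z\big\langle e_x^1,U(1-z\Gamma)^{-1}e_y^1\big\rangle,\quad|z|<1.
$$
\begin{enumerate}
\item[(a)] One has $|T_x(z)|\le1$ and
$|T_x(z)\det(1-z\Gamma)|=|z|^{x-y}\prod_{y\le i<x}|C_{11}(i)|$.
\item[(b)] If $\Psi$ is supported in $[0,y)$, then
$$
\chi_{\ge x}R(z)\Psi=\langle e_y^1,R(z)\Psi\rangle\,T_x(z)\,
\chi_{\ge x}(1-z\Gamma_\infty)^{-1}e_x^1.
$$
\end{enumerate}
\end{Lemma}

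\begin{proof}
Set $v:=(1-z\Gamma)^{-1}e_y^1$. The ranges of $\Gamma$ and $\Gamma_\infty$ are orthogonal
to $e_y^1$, so $\|v\|^2=1+\|z\Gamma v\|^2$. Moreover,
\begin{equation}\label{eq_v}
z\Gamma_\infty v=z\Gamma v+T_x(z)e_x^1,
\end{equation}
which gives $|T_x(z)|^2\le\|v\|^2-\|z\Gamma v\|^2=1$.

In the matrix of $1-z\Gamma$ on $\ell^2([y,x),\C^2)$, replace the row indexed by $e_y^1$
with the functional $u\mapsto z\langle e_x^1,Uu\rangle$. By Cramer's rule, the new
determinant is $T_x(z)\det(1-z\Gamma)$. Up to order and sign, the new rows are
$$
u^{(0)}(i)-z\big(C(i+1)u(i+1)\big)^{(0)},\qquad
u^{(1)}(i+1)-z\big(C(i)u(i)\big)^{(1)},\qquad y\le i<x,
$$
with $u(x):=0$. In the unknowns $u^{(0)}(x-1),u^{(1)}(x-1),u^{(0)}(x-2),\dots$ this
system is triangular, with diagonal entries $1$ and $-zC_{11}(i)$. This proves (a).

For (b), let $u:=R(z)\Psi$. Applying $\chi_{\ge y}$ to $u=\Psi+zUu$ gives
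$(1-z\Gamma_\infty)\chi_{\ge y}u=\langle e_y^1,u\rangle e_y^1$. By \eqref{eq_v}, we have
$(1-z\Gamma_\infty)^{-1}e_y^1=v+T_x(z)(1-z\Gamma_\infty)^{-1}e_x^1$. Since
$\chi_{\ge x}v=0$, the claim follows.
\end{proof}

The next lemma is the assertion (i) of the introduction.

\begin{Lemma}[Maximal velocity]\label{lem_max}
If $\lambda>0$ and $\Phi\in E(\{\rho>\lambda\})\H_\ac$, then
$$
\lim_x\frac1x\sum_{|n|\le\lambda x}\|\chi_{\ge x}U^n\Phi\|^2=0.
$$
\end{Lemma}

\begin{proof}
For $\lambda<1$ this follows from \eqref{eq_speed}, so let $\lambda\ge1$. If $\varsigma$
exchanges the two components, then $\varsigma S_+\varsigma=S_+^{-1}$, and thus
$$
(\varsigma C)U^{-1}(\varsigma C)^{-1}=S_+(\varsigma C^{-1}\varsigma).
$$
So $U^{-1}$ is equivalent to a half-line walk through a unitary operator commuting with
$Q$, and it suffices to treat the sum over $n\ge0$.

The vectors satisfying the claim form a closed subspace. Poisson and Cauchy integrals of
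finite measures have finite radial limits almost everywhere, and $\Po_r\nu\to\rho$ almost
everywhere. We may therefore assume that $\Phi=E(K)E_\ac\Psi$, where $\Psi$ is supported
in some $[0,y)$, and $K$ is a Borel set such that, for some $M>0$, $r_0\in(0,1)$ and
$\lambda_1>\lambda$,
$$
|\langle e_y^1,R(r\bar\zeta)\Psi\rangle|\le M\quad\hbox{and}\quad
\Po_r\nu(\zeta)\ge\lambda_1\qquad\hbox{for all $\zeta\in K$, $r\in[r_0,1)$.}
$$
Fix $s>0$ and put $r:=\e^{-s/x}$.

(i) We first show that
\begin{equation}\label{eq_T_small}
\limsup_x\,\sup_{\zeta\in K}|T_x(r\bar\zeta)|\le\e^{-s\lambda_1}.
\end{equation}
We may suppose $T_x\not\equiv0$. By Lemma \ref{lem_T}(a) and the Schwarz lemma,
$H_x(z):=-\log|z^{y-x}T_x(z)|$ is harmonic and nonnegative in the disc, and
$$
H_x(z)=H_x(0)-\re\sum_{j\ge1}\frac{z^j}j\Tr(\Gamma^j).
$$
We have $|\Tr(\Gamma^j)|\le2x$. Also $\frac1{2x}\Tr(\Gamma^j)\to\int w^j\,\d\nu(w)$,
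because the diagonal entries of $\Gamma^j$ and $U^j$ agree at the sites of $[y,x)$ at
distance more than $j$ from its ends. Hence, for $r_0<r_1<1$ and uniformly in $\zeta$,
$$
\lim_x\frac{H_x(r_0\bar\zeta)-H_x(r_1\bar\zeta)}x
=\int_{r_0}^{r_1}\big(\Po_t\nu(\zeta)-1\big)\frac{\d t}t.
$$
Using $H_x(r_1\bar\zeta)\ge0$ and letting $r_1\to1$, we obtain
$$
\liminf_x\,\inf_{\zeta\in K}\frac{H_x(r_0\bar\zeta)}x
\ge(\lambda_1-1)\log\frac1{r_0}\ge2(\lambda_1-1)\frac{1-r_0}{1+r_0}.
$$
The function $t\mapsto\frac{1+t}{1-t}H_x(t\bar\zeta)$ is nondecreasing, since this is
true for each Poisson kernel. As $x\frac{1-r}{1+r}\to s/2$, it follows that
$\liminf_x\inf_KH_x(r\bar\zeta)\ge s(\lambda_1-1)$. Since $r^{x-y}\to\e^{-s}$, this
proves \eqref{eq_T_small}.

(ii) Parseval's identity gives
\begin{equation}\label{eq_Parseval}
(1-r^2)\sum_{n\ge0}r^{2n}\|\chi_{\ge x}U^n\Phi\|^2
=\int_\T(1-r^2)\|\chi_{\ge x}R(r\bar\zeta)\Phi\|^2\,\d m(\zeta).
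\end{equation}
The absolutely continuous part of $\mu_{\Psi-\Phi}$ vanishes on $K$. Given
$\varepsilon>0$, Egorov's theorem thus provides $K'\subset K$ with
$\mu_\Phi(\T\setminus K')\le\varepsilon$ on which $\Po_r\mu_{\Psi-\Phi}\to0$ uniformly.
By \eqref{eq_Poisson}, the integral over $\T\setminus K'$ is at most
$\int_{\T\setminus K'}\Po_r\mu_\Phi\,\d m$. This tends to $\mu_\Phi(\T\setminus K')$,
because $\mu_\Phi$ is absolutely continuous.

On $K'$ we may replace $\Phi$ by $\Psi$, at the cost of a factor $2$ and an error
$o(1)$. Since $\Gamma_\infty$ is a contraction,
$(1-r^2)\int\|(1-r\bar\zeta\,\Gamma_\infty)^{-1}e_x^1\|^2\d m\le1$. Lemma \ref{lem_T}(b)
and \eqref{eq_T_small} then show that the upper limit of \eqref{eq_Parseval} is at most
$2M^2\e^{-2s\lambda_1}+\varepsilon$, where $\varepsilon$ is arbitrary. Finally,
$r^{2n}\ge\e^{-2s\lambda}$ for $n\le\lambda x$, and $x(1-r^2)\to2s$. Therefore
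$$
\limsup_x\frac1x\sum_{0\le n\le\lambda x}\|\chi_{\ge x}U^n\Phi\|^2
\le\frac{M^2}s\,\e^{-2s(\lambda_1-\lambda)},
$$
and we let $s\to\infty$.
\end{proof}

We now prove the assertion (ii), and combine it with (i).

\begin{Lemma}[Minimal velocity]\label{lem_min}
If $0<\lambda<\lambda'$ and $\Phi\in E(\{\rho<\lambda\})\H_\ac$, then
$$
\lim_x\frac1x\sum_{\lambda x<n\le\lambda'x}\|\chi_{<x}U^n\Phi\|^2=0.
$$
\end{Lemma}

\begin{proof}
By density and Lusin's theorem, we may assume that $\d\mu_\Phi=w\,\d m$, where $w$ is
continuous on a compact set $K\subset\{\rho<\lambda\}$ and zero elsewhere, and where the
singular part of $\nu$ gives no mass to $K$. Then $w$ is bounded and upper
semicontinuous.

For any vector $e$, the measure $\langle e,E(\cdot)\Phi\rangle$ has a density $g$ with
$|g|^2\le w\,\frac{\d\mu_e}{\d m}$. So
$\sum_{n\in\Z}|\langle e,U^n\Phi\rangle|^2=\int|g|^2\d m\le\int w\,\d\mu_e$. Summing over
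the basis vectors located in $[0,x)$ yields
\begin{equation}\label{eq_sojourn}
\limsup_x\frac1x\sum_{n\in\Z}\|\chi_{<x}U^n\Phi\|^2
\le2\limsup_x\int w\,\d\nu_x\le2\int w\,\d\nu=2\int\rho\,\d\mu_\Phi.
\end{equation}
On the other hand, $\Phi_t:=E(\{\rho>t\})\Phi$ satisfies
$$
\|\chi_{<x}U^n\Phi\|^2\ge2\re\langle\chi_{<x}U^n\Phi,U^n\Phi_t\rangle-\|\Phi_t\|^2
\ge\|\Phi_t\|^2-2\|\Phi\|\,\|\chi_{\ge x}U^n\Phi_t\|.
$$
By Lemma \ref{lem_max}, for $0\le t'<t$ the times $t'x<|n|\le tx$ thus contribute at
least $2(t-t')\mu_\Phi(\{\rho>t\})-o(1)$ to $\frac1x\sum_n\|\chi_{<x}U^n\Phi\|^2$. Taking
Riemann sums, we get
$$
\liminf_x\frac1x\sum_{|n|\le\lambda x}\|\chi_{<x}U^n\Phi\|^2
\ge2\int_0^\lambda\mu_\Phi(\{\rho>t\})\,\d t=2\int\rho\,\d\mu_\Phi.
$$
In view of \eqref{eq_sojourn}, the times $|n|>\lambda x$ contribute nothing in the limit.
\end{proof}

The last result of the section removes the average over time.

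\begin{Proposition}\label{prop_exit}
Let $\Phi\in\H_\ac$, $\varepsilon\in(0,1)$, and let $n_k\in\N$ satisfy
$n_k/x_k\to\lambda\in(0,\infty)$. Then
$$
\chi_{\ge(1+\varepsilon)x_k}U^{n_k}E(\{\rho>\lambda\})\Phi\to0\quad\hbox{and}\quad
\chi_{<(1-\varepsilon)x_k}U^{n_k}E(\{\rho<\lambda\})\Phi\to0.
$$
Moreover, $E(\{\rho<1\})\Phi=0$.
\end{Proposition}

\begin{proof}
By \eqref{eq_speed}, the norm of the first vector is at most
$\|\chi_{\ge x_k}U^nE(\{\rho>\lambda\})\Phi\|$ whenever $|n-n_k|\le\varepsilon x_k$. We
average over those $n$ for which $|n|\le\lambda x_k$, and apply Lemma \ref{lem_max}. The
second limit follows in the same way from Lemma \ref{lem_min}. If
$\lambda<1-\varepsilon$, then \eqref{eq_speed} also gives
$\chi_{\ge(1-\varepsilon)x_k}U^{n_k}E(\{\rho<\lambda\})\Phi\to0$, so that
$E(\{\rho<\lambda\})\Phi=0$.
\end{proof}

The last assertion is a form of the Deift--Simon inequality \cite{DeS}.

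\section{Weak limit theorem for an arbitrary coin}\label{sec_general}

We return to the walk $U=SC$ on $\Z$, and reduce its study to the previous section. The
symbol $\star$ stands for $\ell$ or $\rr$, and $j_\ell:=\chi_{<0}$,
$j_\rr:=\chi_{\ge0}$.

Let $S_{\rm d}$ act as $S$, except that $S_{\rm d}e_0^0:=e_0^1$ and
$S_{\rm d}e_{-1}^1:=e_{-1}^0$. Then $U_{\rm d}:=S_{\rm d}C=U_-\oplus U_+$, and the
reflection $e_x^j\mapsto e_{-1-x}^{1-j}$ turns $U_-$ into a walk of the type $U_+$. The
operator $U-U_{\rm d}$ has finite rank. By the Birman--Krein theorem on trace class
perturbations of unitary operators \cite{BK}, the wave operator
$W:=\slim_{n\to\infty}U^{-n}U_{\rm d}^nE_\ac^{U_{\rm d}}$ exists, maps the absolutely
continuous subspace of $U_{\rm d}$ unitarily onto $\H_\ac$, and intertwines $U_{\rm d}$
and $U$. Consequently, as in \cite{DaS},
$$
P_\star:=\slim_{n\to\infty}U^{-n}j_\star U^nE_\ac=Wj_\star W^*
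$$
are orthogonal projections commuting with $U$, and $P_\ell+P_\rr=E_\ac$.

Next, let $\mathcal N_\star$ be the nonempty set of weak limit points, as $x\to\infty$, of
$$
\nu_{\ell,x}:=\tfrac1{2x}\Tr\big(\chi_{[-x,0)}E(\cdot)\big),\qquad\hbox{respectively}
\qquad\nu_{\rr,x}:=\tfrac1{2x}\Tr\big(\chi_{[0,x)}E(\cdot)\big).
$$
For $\nu\in\mathcal N_\star$, we write $\rho_\nu$ for the density of the absolutely
continuous part of $\nu$. Replacing $U$ by $U_{\rm d}$ changes each moment of
$\nu_{\star,x}$ by $O(1/x)$. Also, $U^n\Psi-U_+^nW^*\Psi\to0$ for $\Psi\in P_\rr\H$. Thus
Proposition \ref{prop_exit} holds for $U$ on $P_\rr\H$ whenever
$\nu_{\rr,x_k}\to\nu$, and its mirror image holds on $P_\ell\H$.

\begin{Theorem}[Weak limit theorem]\label{thm_general}
Let $C:\Z\to\U(2)$ be arbitrary.
\begin{enumerate}
\item[(a)] For each normalised $\Psi\in\H_\ac$, one has
$\lim_{\upsilon\searrow0}\limsup_{n\to\infty}\P(|\X_n|\le\upsilon n)=0$.
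\item[(b)] The weak limit theorem holds for every normalised $\Psi\in\H_\ac$ if and only
if
\begin{equation}\label{eq_cond}
E(\{\rho_\nu\ne\rho_{\nu'}\})P_\star=0\quad
\hbox{for $\star=\ell,\rr$ and all $\nu,\nu'\in\mathcal N_\star$.}
\end{equation}
\item[(c)] Assume \eqref{eq_cond}, and let $\rho_\star:=\rho_\nu$ for some
$\nu\in\mathcal N_\star$. Then $V:=\rho_\rr(U)^{-1}P_\rr-\rho_\ell(U)^{-1}P_\ell$ is a
self-adjoint contraction, injective on $\H_\ac$, and
$$
\lim_{n\to\infty}U^{-n}f(Q/n)U^n\Psi=f(V)\Psi
$$
for all $\Psi\in\H_{\rm p}\oplus\H_\ac$ and all bounded continuous $f:\R\to\C$. In
particular, if $\|\Psi\|=1$, the law of $\X_n/n$ converges to $\|E^V(\cdot)\Psi\|^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By the triangle inequality and symmetry, we may take $\Psi\in P_\rr\H$. Choose times
$n_k$ along which $\P(|\X_n|\le\upsilon n)$ tends to its upper limit, and such that
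$\nu_{\rr,x_k}\to\nu$ for $x_k:=\lceil3\upsilon n_k\rceil$. Proposition \ref{prop_exit}
with $\lambda=1/(3\upsilon)$ and $\varepsilon=1/2$ bounds this upper limit by
$\mu_\Psi(\{\rho_\nu\ge\lambda\})$. Since $m(\{\rho_\nu\ge\lambda\})\le3\upsilon$ and
$\mu_\Psi$ is absolutely continuous, the bound tends to $0$ with $\upsilon$.

(c) We have $1\le\rho_\star<\infty$ almost everywhere for the spectral measure on
$P_\star\H$, which gives the properties of $V$. Let $\upsilon\ne0$ not be an eigenvalue
of $V$, and let $\theta$ be the characteristic function of $(\upsilon,\infty)$. We claim
that
\begin{equation}\label{eq_step}
U^{-n}\theta(Q/n)U^n\Psi\to\theta(V)\Psi.
\end{equation}
This is clear for eigenvectors of $U$, because $\theta(Q/n)\to\theta(0)$ strongly. By
linearity, density and symmetry, it remains to consider $\Psi\in P_\rr\H$. If
$\upsilon<0$, then \eqref{eq_step} follows from $j_\ell U^n\Psi\to0$. If $\upsilon>0$, we
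may assume by density that either $\Psi=E(\{\rho_\rr<1/\upsilon'\})\Psi$ with
$\upsilon'>\upsilon$, or $\Psi=E(\{\rho_\rr>1/\upsilon'\})\Psi$ with
$0<\upsilon'<\upsilon$.

Every sequence of times tending to infinity has a subsequence $(n_k)$ such that
$\nu_{\rr,x_k}$ converges for $x_k:=\lceil\upsilon'n_k\rceil$. By \eqref{eq_cond}, we can
apply Proposition \ref{prop_exit} with $\rho=\rho_\rr$, $\lambda=1/\upsilon'$ and
$\varepsilon$ small. It gives $(1-\theta(Q/n_k))U^{n_k}\Psi\to0$ in the first case and
$\theta(Q/n_k)U^{n_k}\Psi\to0$ in the second. This proves \eqref{eq_step}. To conclude,
we note that $\chi_{\Z\setminus[-2n,2n]}U^n\Psi\to0$, and approximate $f$ uniformly on
$[-2,2]$ by step functions with jumps at admissible points $\upsilon$.

(b) Sufficiency follows from (c). Suppose that \eqref{eq_cond} fails, say for
$\star=\rr$. Then there are $\nu,\nu'\in\mathcal N_\rr$, numbers $0<\lambda<\lambda'$,
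and a normalised $\Psi$ in the range of
$E(\{\rho_\nu<\lambda\}\cap\{\rho_{\nu'}>\lambda'\})P_\rr$. Let $\nu_{\rr,x_k}\to\nu$ and
$\nu_{\rr,x_k'}\to\nu'$. For each $\varepsilon>0$, Proposition \ref{prop_exit} shows that
$\P(\X_n/n\ge1/\lambda-\varepsilon)\to1$ along $n=\lceil\lambda x_k\rceil$, and that
$\P(\X_n/n\le1/\lambda'+\varepsilon)\to1$ along $n=\lceil\lambda'x_k'\rceil$. Hence
$\X_n/n$ does not converge in law.
\end{proof}

\begin{Remark}
In (c), if also $\Psi\in\mathcal D(Q)$, then $\frac1nU^{-n}QU^n\Psi\to V\Psi$; this is
strong ballistic transport in the terminology of \cite{DMY}. Indeed, the inequality
$\|QU^n\Phi\|\le\|Q\Phi\|+n\|\Phi\|$ gives
$\|Q\chi_{\Z\setminus[-2n,2n]}U^n\Psi\|\le\|QU^n\chi_{\Z\setminus[-n,n]}\Psi\|
\le2\|Q\Psi\|$. So it suffices to take $f(\upsilon)=\max\{-2,\min\{\upsilon,2\}\}$.
\end{Remark}

\begin{Example}\label{ex_ergodic}
Condition \eqref{eq_cond} holds if each $\mathcal N_\star$ has one element. Now,
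$\langle e_x^j,U^ne_x^j\rangle$ is a fixed polynomial in the entries of the coins at
distance at most $|n|$ from $x$ and their conjugates. This has two consequences.

(a) Let $C(x)=F(\mathsf T^x\omega)$, with $\mathsf T$ an invertible ergodic
transformation of a probability space and $F$ measurable. By Birkhoff's theorem,
$\mathcal N_\ell=\mathcal N_\rr=\{\nu\}$ almost surely, where $\nu$ is the density of
states measure. So Theorem \ref{thm_general}(c) holds almost surely, with
$V=\rho_\nu(U)^{-1}(P_\rr-P_\ell)$. It holds for every $\omega$ if $\mathsf T$ is a
uniquely ergodic homeomorphism of a compact metric space and $F$ is continuous. This
covers all almost periodic coins.

(b) The set $\mathcal N_\star$ does not change if $C$ is replaced by a coin $C'$ such
that $\|C(x)-C'(x)\|$ has Ces\`aro mean zero on the corresponding half-line.
\end{Example}

\section{Weak limit theorem for an anisotropic coin}\label{sec_aniso}

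In this section we assume that
\begin{equation}\label{eq_limits}
\lim_{x\to-\infty}C(x)=C_\ell\quad\hbox{and}\quad\lim_{x\to+\infty}C(x)=C_\rr.
\end{equation}
We first compute the limit distribution, and then turn to the singular continuous
spectrum. Set $U_\star:=SC_\star$, $a_\star:=|(C_\star)_{00}|$,
$b_\star:=\sqrt{1-a_\star^2}$, $\det C_\star=\e^{i\delta_\star}$, and
$$
\Theta_\star:=\big\{\e^{i\theta}\mid|\cos(\theta-\delta_\star/2)|<a_\star\big\},\qquad
v_\star(\e^{i\theta}):=\sqrt{1-\frac{b_\star^2}{\sin^2(\theta-\delta_\star/2)}}
\quad\hbox{on $\Theta_\star$.}
$$
The Konno function is
$f_{\rm K}(\upsilon,a):=\sqrt{1-a^2}\big/\big(\pi(1-\upsilon^2)\sqrt{a^2-\upsilon^2}\big)$
for $|\upsilon|<a$.

\begin{Theorem}\label{thm_Konno}
Assume \eqref{eq_limits}, and let $\Psi\in\H_{\rm p}\oplus\H_\ac$ be normalised. Then the
law of $\X_n/n$ converges to
\begin{equation}\label{eq_law}
\kappa_0\delta_0+\kappa_\ell\delta_{-1}+\kappa_\rr\delta_1
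+\tfrac12\chi_{(-a_\ell,0)}(\upsilon)w_\ell(\upsilon)f_{\rm K}(\upsilon,a_\ell)\,\d\upsilon
+\tfrac12\chi_{(0,a_\rr)}(\upsilon)w_\rr(\upsilon)f_{\rm K}(\upsilon,a_\rr)\,\d\upsilon.
\end{equation}
Here $\kappa_0:=\|E_{\rm p}\Psi\|^2$. If $a_\star=1$, then
$\kappa_\star:=\|P_\star\Psi\|^2$ and $w_\star:=0$. Otherwise, $\kappa_\star:=0$ and
$$
w_\star(\upsilon):=|\upsilon|\sum_{\zeta\,:\,v_\star(\zeta)=|\upsilon|}
\frac{\d\mu_{P_\star\Psi}}{\d m}(\zeta).
$$
\end{Theorem}

\begin{proof}
By Example \ref{ex_ergodic}(b), the only element of $\mathcal N_\star$ is the density of
states measure of $U_\star$. At quasi-momentum $k$, the eigenvalues $\e^{i\theta}$ of
$U_\star$ are given by $\cos(\theta-\delta_\star/2)=a_\star\cos(k+{\rm const})$. Each
point of $\Theta_\star$ is attained twice, with $|\d\theta/\d k|=v_\star$. Hence
$\rho_\star=1/v_\star$ on $\Theta_\star$ and $\rho_\star=0$ elsewhere. Theorem
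\ref{thm_general}(c) shows that $\mu_{P_\star\Psi}$ is carried by $\Theta_\star$, and
that $V=v_\rr(U)P_\rr-v_\ell(U)P_\ell$. If $a_\star=0$, then $P_\star=0$. If $a_\star=1$,
then $v_\star=1$. If $a_\star\in(0,1)$, then $\upsilon=v_\star(\e^{i\theta})$ means
$|\sin(\theta-\delta_\star/2)|=b_\star/\sqrt{1-\upsilon^2}$. On each of the four branches
this gives $\d m=\frac12\upsilon f_{\rm K}(\upsilon,a_\star)\,\d\upsilon$, and
\eqref{eq_law} follows.
\end{proof}

To reach all initial states, we use the following condition, which implies
\eqref{eq_limits}.

\begin{Assumption}\label{ass}
There is $C^0:\Z\to\U(2)$ such that $\sum_x\|C^0(x+1)-C^0(x)\|<\infty$ and
$\|C(x)-C^0(x)\|=O(1/|x|)$ as $|x|\to\infty$.
\end{Assumption}

The next lemma controls the spectral measure one dyadic scale at a time.

\begin{Lemma}\label{lem_dyadic}
Let Assumption \ref{ass} hold, and let $\Theta\subset\Theta_\rr$ be a closed arc. For
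each large enough $y$ and each $\Psi\in\{e_y^1,e_{y-1}^0\}$, there exist a constant $c$
and continuous functions $D_j:\Theta\to[0,c]$, $j\in\N$, such that:
\begin{enumerate}
\item[(a)] For all $\zeta\in\Theta$ and $j\in\N$,
$$
\mu_\Psi\big(\{w\mid|w-\zeta|\le2^{-j}\}\big)
\le c\,2^{-j}\exp\Big(c\sum_{i\le j}D_i(\zeta)\Big).
$$
\item[(b)] If $\sigma$ is a positive measure on $\Theta$ of mass at most $1$, giving mass
at most $\omega\le1$ to each arc of length $2^{-j}$, then
$\int D_j\,\d\sigma\le c\,\omega^{1/3}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $B\in\U(2)$ with $B_{00}\ne0$, define the transfer matrix
$$
A(B,z):=\frac1{B_{00}}\begin{pmatrix}z\det B&B_{10}\\-B_{01}&z^{-1}\end{pmatrix}.
$$
If $u:=R(z)\Psi$, the vectors $\xi_x:=\big(u^{(1)}(x),(u-\Psi)^{(0)}(x-1)\big)$ satisfy
$\xi_{x+1}=A(C(x),z)\xi_x$ for $x\ge y$. For $|z|=1$, we have $A(B,z)\in\U(1,1)$.

Let $\zeta=\e^{i\theta}$ range over a slightly larger arc than $\Theta$, and let $B$ be
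close to $C_\rr$. Then $A(B,\bar\zeta)$ has distinct eigenvalues
$\e^{i\gamma(B)}\e^{\pm ik}$, where $\gamma$ and $k$ are real,
$\cos k=\cos(\theta-\frac12\arg\det B)/|B_{00}|$, and $|\partial_\theta k|\ge1$. The
eigenvectors are orthogonal for the indefinite form. So, for a suitable choice of the
sign of $k$, there is a smooth $G(B,\zeta)\in\U(1,1)$ with
$G^{-1}AG=\e^{i\gamma}\diag(\e^{ik},\e^{-ik})$. Write $G_x,\gamma_x,k_x$ for these
quantities at $B=C^0(x)$, and set
$$
\phi_x:=\sum_{y\le t<x}k_t,\qquad
\Lambda_x:=\e^{i\sum_{y\le t<x}\gamma_t}\diag(\e^{i\phi_x},\e^{-i\phi_x}),\qquad
\eta_x:=\Lambda_x^{-1}G_x^{-1}\xi_x.
$$
Take $z=r\bar\zeta$ with $1-r=2^{-j}$; it is enough to consider large $j$. Then
$$
\eta_{x+1}=\big(1+\Lambda_x^{-1}F_x\Lambda_x+F_x'\big)\eta_x,
$$
where $\|F_x'\|\le c\big(2^{-j}+\|C^0(x+1)-C^0(x)\|\big)$ and
$$
1+F_x:=G_x^{-1}A(C^0(x),\bar\zeta)^{-1}A(C(x),\bar\zeta)G_x\in\U(1,1).
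$$
We can write $F_x=\sum_{l=1}^4\epsilon_{x,l}M_{x,l}(\zeta)$. The numbers
$\epsilon_{x,l}=O(1/x)$ are the entries of $A(C(x),1)-A(C^0(x),1)$. The matrices
$M_{x,l}(\zeta)$ are bounded and of bounded variation in $x$, uniformly in $\zeta$. Since
$1+F_x\in\U(1,1)$, the diagonal entries of $F_x$ have real part $O(x^{-2})$.

Suppose $\xi_y\ne0$, and let $\hat\eta_x:=\eta_x/\|\eta_x\|$. We have
$$
\log\frac{\|\eta_{x+1}\|}{\|\eta_x\|}
=\re\big\langle\hat\eta_x,\Lambda_x^{-1}F_x\Lambda_x\hat\eta_x\big\rangle
+O\big(x^{-2}+\|F_x'\|\big).
$$
Only the off-diagonal entries of $\Lambda_x^{-1}F_x\Lambda_x$ contribute beyond the error
term, and they carry the factors $\e^{\pm2i\phi_x}$. Define
$J_t:=[2^t,2^{t+1})\cap[y,\infty)$ and
$$
D_t(\zeta):=\sum_{l,\pm}\,\max_{n\in J_t}
\Big|\sum_{x\in J_t,\,x\le n}\epsilon_{x,l}\,\e^{\pm2i\phi_x(\zeta)}\Big|,
$$
with $D_t:=0$ if $J_t$ is empty. We have $\sum_{x<2^{j+1}}\|F_x'\|\le c$, and the
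variation of $\hat\eta_x$ on each $J_t$ with $t\le j$ is at most $c$. Summation by parts
on each $J_t$ therefore gives
$\|\xi_x\|\ge c^{-1}\|\xi_y\|\exp(-c\sum_{t\le j}D_t)$ for $y\le x<2^{j+1}$. This also
holds trivially if $\xi_y=0$. The two expressions in \eqref{eq_Poisson} now yield
\begin{equation}\label{eq_two_sides}
c^{-1}\|\xi_y\|^2\exp\Big(-c\sum_{t\le j}D_t(\zeta)\Big)\le\Po_r\mu_\Psi(\zeta)
\le2\|\xi_y\|+1.
\end{equation}
Hence $\|\xi_y\|$ and $\Po_r\mu_\Psi(\zeta)$ are at most $c\exp(c\sum_{t\le j}D_t)$, which
implies (a).

(b) Let $N:=2^j$ and $x_0:=\min J_j$. Let $\Sigma(\theta)$ be one of the partial sums
defining $D_j$, with $\phi_x$ replaced by $\phi_x-\phi_{x_0}$; this does not change its
modulus. For $x\ne x'$, we have $|\partial_\theta(\phi_x-\phi_{x'})|\ge|x-x'|$, and each
derivative of $\phi_x-\phi_{x'}$ is $O(|x-x'|)$. Let $\beta\ge0$ be a smooth cutoff equal
to $1$ on $\Theta$ and supported in the larger arc. Two integrations by parts give
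$$
\Big|\int\beta\,g_xg_{x'}\,\e^{2i(\phi_x-\phi_{x'})}\,\d\theta\Big|
\le\frac c{(1+|x-x'|)^2},\qquad x,x'\in J_j,
$$
both for $g_x=1$ and for $g_x=N^{-1}\partial_\theta(\phi_x-\phi_{x_0})$. By the Schur
test,
$$
\int_\Theta\big(|\Sigma|^2+N^{-2}|\Sigma'|^2\big)\d\theta
\le c\sum_{x\in J_j}|\epsilon_{x,l}|^2\le c/N.
$$
Cut $\Theta$ into arcs $I$ of length between $c^{-1}/N$ and $1/N$. The Sobolev inequality
$\sup_I|\Sigma|^2\le cN\int_I(|\Sigma|^2+N^{-2}|\Sigma'|^2)\,\d\theta$ then gives
$\int|\Sigma|^2\d\sigma\le c\,\omega$.

Finally, $\sum_{x\in J_j}|\epsilon_{x,l}|\le c$. So for each integer $L\ge1$ we can
select, independently of $\zeta$, at most $L+1$ partial sums such that every other one is
within $c/L$ of a selected one. Thus
$\int D_j\,\d\sigma\le c\big((L\omega)^{1/2}+1/L\big)$, and we take
$L=\lceil\omega^{-1/3}\rceil$.
\end{proof}

\begin{Theorem}\label{thm_all}
Under Assumption \ref{ass}, $U$ has no singular continuous spectrum. Consequently, the
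law of $\X_n/n$ converges to \eqref{eq_law} for every normalised $\Psi\in\H$.
\end{Theorem}

\begin{proof}
(i) Take $\Theta$ and $\Psi$ as in Lemma \ref{lem_dyadic}, and let $\sigma$ be the
singular continuous part of $\mu_\Psi$ restricted to $\Theta$. We show that $\sigma=0$.
The functions $g_j(\zeta):=-\log_2\mu_\Psi(\{w\mid|w-\zeta|\le2^{-j}\})$ are
nondecreasing in $j$. For some fixed $c\ge1$,
\begin{equation}\label{eq_g}
g_j\ge j-c-c\sum_{i\le j}D_i\quad\hbox{and}\quad D_i\le c.
\end{equation}
Since $\sigma$ has no atoms, Lemma \ref{lem_dyadic}(b) gives $\int D_j\,\d\sigma\to0$. By
Fatou's lemma, $\liminf_j\frac1j\sum_{i\le j}D_i=0$ $\sigma$-almost everywhere. So, at
$\sigma$-almost every point, $g_j\ge j/2$ for infinitely many $j$.

Fix an integer $p\ge4c^2$, and set $\mathcal G_i:=\{g_i\ge i/(2p)\}$. The restriction of
$\sigma$ to $\mathcal G_i$ gives mass at most $2^{-i/(2p)}$ to each arc of length
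$2^{-i}$. By Lemma \ref{lem_dyadic}(b), the function
$\mathcal D:=\sum_i\chi_{\mathcal G_i}D_i$ is thus $\sigma$-integrable.

Suppose $\mathcal D(\zeta)<\infty$ and $g_j(\zeta)\ge j/2$. By monotonicity,
$\zeta\in\mathcal G_i$ for $j\le i\le pj$. If $j$ is large, \eqref{eq_g} then gives
$$
g_{pj}(\zeta)\ge pj-c-c^2j-c\,\mathcal D(\zeta)\ge pj/2.
$$
By induction, $\zeta\in\mathcal G_i$ for all $i\ge j$, and so $\sum_iD_i(\zeta)<\infty$.
Hence $2^j\mu_\Psi(\{w\mid|w-\zeta|\le2^{-j}\})$ is bounded in $j$ for $\sigma$-almost
every $\zeta$. But this quantity tends to infinity almost everywhere with respect to the
singular part of $\mu_\Psi$. Therefore $\sigma=0$.

(ii) Let $\Theta$ be a closed arc avoiding the finitely many points where
$|\cos(\theta-\delta_\star/2)|=a_\star$ for some $\star$. Suppose that
$\mathcal M:=E(\Theta)\H_{\rm sc}\ne\{0\}$. Then there are $\zeta\in\Theta$ and an
orthonormal sequence $\Phi_k\in\mathcal M$ with $(U-\zeta)\Phi_k\to0$. If
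$\Theta\subset\Theta_\rr$, then by (i) all the vectors of $\mathcal M$ vanish to the
right of a fixed site, and so $j_\rr\Phi_k\to0$. Otherwise $\zeta\notin\sigma(U_\rr)$,
and since $j_\rr U-U_\rr j_\rr$ is compact, we again have $j_\rr\Phi_k\to0$. By symmetry
$j_\ell\Phi_k\to0$, which is a contradiction. Thus $\H_{\rm sc}=\{0\}$, and Theorem
\ref{thm_Konno} applies to all states.
\end{proof}

\begin{Remark}
Under Assumption \ref{ass}, the absolutely continuous spectrum fills
$\Theta_\ell\cup\Theta_\rr$. Indeed, Lemma \ref{lem_dyadic}(b) applied to $m$ gives
$\sum_jD_j<\infty$ almost everywhere on $\Theta$. For $\Psi=e_y^1$, we have
$\|\xi_y\|\ge1/2$ by \eqref{eq_Poisson}. So \eqref{eq_two_sides} shows that
$\d\mu_\Psi/\d m>0$ almost everywhere on $\Theta$.
\end{Remark}

\begin{Example}
The short-range coins \eqref{eq_SR} of \cite{RST} and the long-range coins of
\cite{Wad2,MSW} have bounded variation, so they satisfy Assumption \ref{ass} with
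$C^0=C$. The assumption also allows any further perturbation of size $O(1/|x|)$, for
instance one of Wigner--von Neumann type or one with arbitrary signs.
\end{Example}

\section{Optimality of the decay rate}\label{sec_sharp}

We show in this section that Theorem \ref{thm_all} fails for every slower rate.

\begin{Theorem}\label{thm_sharp}
Let $C_\infty\in\U(2)$ with $a:=|(C_\infty)_{00}|>0$, and let $h:\N\to(0,\infty)$ tend to
infinity. Then there is a coin with $\|C(x)-C_\infty\|\le h(|x|)/|x|$ for all large $|x|$
such that, for the initial state $e_0^1$, $\X_n/n$ does not converge in law.
\end{Theorem}

The condition $a>0$ is necessary. If $a=0$ and $C(x)\to C_\infty$, the essential spectrum
of $U$ is finite, so $\H=\H_{\rm p}$ and $\X_n/n\to0$.

We first reduce the proof to a problem on orthogonal polynomials, for which we refer to
\cite{Sim05}. Let $b:=\sqrt{1-a^2}$. There are diagonal unitary matrices
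$\Lambda,\Lambda'$ with
$C_\infty=\Lambda\big(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\big)\Lambda'$. For
any coin $C$, the walk $S\Lambda C\Lambda'$ equals $SC$ up to a phase and a conjugation
by $\e^{itQ}\Lambda'$, for some $t\in\R$. We may thus assume
$C_\infty=\big(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\big)$. Given numbers
$\beta_x\in(-1,1)$, we take $C(x):=C_\infty$ for $x\le-2$,
$C(-1):=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, and
$$
C(x):=\begin{pmatrix}\sqrt{1-\beta_x^2}&\beta_x\\-\beta_x&\sqrt{1-\beta_x^2}\end{pmatrix},
\quad x\ge0.
$$
The operator $U$ exchanges the closed spans of $(e_0^1,e_0^0,e_2^1,e_2^0,\dots)$ and
$(e_{-1}^0,e_1^1,e_1^0,e_3^1,\dots)$. In these bases, it acts as the two block-diagonal
factors of the CMV matrix with Verblunsky coefficients $\beta_x$ (see
\cite[Sec.~4.2]{Sim05}; this link with quantum walks is due to \cite{CGMV}). So the
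spectral measure $\mu'$ of $U^2$ in the state $e_0^1$ has Verblunsky coefficients
$\beta_x$. The first $2D+1$ vectors of the first basis correspond to the Laurent
polynomials of degree at most $D$. If $\Pi_D$ is the projection on these polynomials in
$L^2(\mu')$, then
\begin{equation}\label{eq_Pi}
\P(\X_{2n}<2D)\le\|\Pi_Dz^n\|^2_{L^2(\mu')}.
\end{equation}

We obtain $\mu'$ from a probability measure $\mu$ on $\T$ which is invariant under
conjugation, has infinite support, and has no atom at $1$. Namely, $\mu'$ is the image of
$\mu$ under $\e^{i\phi}\mapsto\e^{i\psi(\phi)}$, where
$$
\psi(\phi):=2\arccos\big(a\cos(\phi/2)\big),\quad\phi\in(0,2\pi).
$$
Let $\alpha_n=\alpha_n(\mu)\in(-1,1)$ be the Verblunsky coefficients of $\mu$. Apply the
Geronimus relations \cite[Sec.~13.1]{Sim05} to the lift of $\mu$ under $z\mapsto z^2$.
They show that the squared off-diagonal Jacobi parameters of the law of $2\cos(\phi/2)$
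are $(1-\alpha_{n-1})(1+\alpha_n)$, with $\alpha_{-1}:=-1$. Since
$\cos(\psi/2)=a\cos(\phi/2)$, we get
\begin{equation}\label{eq_beta}
(1-\beta_{n-1})(1+\beta_n)=a^2(1-\alpha_{n-1})(1+\alpha_n),\qquad\beta_{-1}:=-1.
\end{equation}
For any sequence $\alpha_n\in(-1,1)$, this recursion defines $\beta_n\in(-1,\alpha_n]$,
and hence a walk. At each fixed time, the law of $\X_n$ depends continuously on finitely
many of the $\alpha_j$.

Set $h_0(n):=\min\{n,\inf_{j\ge n}h(j)\}^{1/2}$. We claim that the coin has the decay
required in Theorem \ref{thm_sharp} as soon as
\begin{equation}\label{eq_h0}
|\alpha_n|\le h_0(n)/n\quad\hbox{for all large $n$.}
\end{equation}
If $b=0$, then $\beta_n=\alpha_n$. If $b>0$, we rewrite \eqref{eq_beta} as
$$
\beta_n+b=\frac{(1-b)(\beta_{n-1}+b)+a^2\big((1-\alpha_{n-1})(1+\alpha_n)-1\big)}
{1-\beta_{n-1}}.
$$
For large $n$ we have $\beta_{n-1}\le\alpha_{n-1}\le b/2$, so
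$\frac{1-b}{1-\beta_{n-1}}\le\frac{1-b}{1-b/2}<1$. As $h_0$ is nondecreasing, in both
cases $\beta_n+b=O(h_0(n)/n)=o(h(n)/n)$, which proves the claim.

We need two preparatory lemmas. The first one bounds Verblunsky coefficients.

\begin{Lemma}\label{lem_alpha}
Let $\mu$ be a finite positive measure on $\T$. Let $\tau_1>0$ and $\tau_2\ge0$ be
nonzero trigonometric polynomials of degree less than $n$, with $\tau_1\mu\ge m$. Then
the Verblunsky coefficients of $\mu/\mu(\T)$ satisfy
$$
1+|\alpha_{n-1}|\le\int\tau_2\,\d\mu\cdot\exp\int\log(\tau_1/\tau_2)\,\d m.
$$
\end{Lemma}

\begin{proof}
Let $\mathsf T$ and $\mathsf T_1$ be the Gram matrices of $1,z,\dots,z^n$ for $\mu$ and
for $m/\tau_1$. The matrix $\mathsf T^{-1}$ contains the coefficients of the
Christoffel--Darboux kernel. Its $(0,0)$ and $(n,n)$ entries are thus both equal to the
number $t$ given by
$$
t^{-1}=\min\Big\{\int|P|^2\d\mu\;\Big|\;\deg P\le n,~P(0)=1\Big\},
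$$
and its $(0,n)$ entry has modulus $t|\alpha_{n-1}|$. For the Bernstein--Szeg\H o measure
$m/\tau_1$, the corresponding values are $t_1=\exp\int\log\tau_1\,\d m$ and $0$. Since
$\mathsf T\ge\mathsf T_1$, the matrix $\mathsf T_1^{-1}-\mathsf T^{-1}$ is nonnegative,
and so $t|\alpha_{n-1}|\le t_1-t$. Finally, the Fej\'er--Riesz theorem gives
$\tau_2=|P|^2$ with $|P(0)|^2=\exp\int\log\tau_2\,\d m$. Hence
$t^{-1}\le\int\tau_2\,\d\mu\cdot\exp(-\int\log\tau_2\,\d m)$.
\end{proof}

Let $\mathscr C$ be the set of conjugation-invariant probability measures of the form
$$
\mu=\frac m\tau+\sum_{j=1}^M\gamma_j\delta_{\phi_j},\qquad
\phi_j\in(\pi/2,3\pi/2)~\hbox{distinct},\quad\gamma_j>0,\quad\sum_j\gamma_j>\frac45,
$$
where $\tau>0$ is a trigonometric polynomial and $\delta_\phi$ is the Dirac measure at
$\e^{i\phi}$. Fix an integer $p\ge3/a$. The second lemma releases the bound states of
such a walk for a long time, and then traps most of their mass again.

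\begin{Lemma}\label{lem_release}
For each $\mu\in\mathscr C$ there are measures $\mu_d\in\mathscr C$, defined for large
$d\in\N$, such that:
\begin{enumerate}
\item[(a)] $\mu_d\to\mu$ weakly as $d\to\infty$,
\item[(b)] $\sup_{d,n}n|\alpha_n(\mu_d)|<\infty$,
\item[(c)] the walk associated with $\mu_d$ satisfies $\P(\X_n/n<1/p)<1/4$ for
$n=2pd^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F_d(\phi):=|\frac1d\sum_{t=0}^{d-1}\e^{it\phi}|^2$. For $d\ge2$ and $|\phi|\le\pi$,
one has, with absolute constants,
\begin{equation}\label{eq_Fejer}
1-F_d(\phi)\asymp\min\{1,d^2\phi^2\},\qquad F_d(\phi)\le\frac c{1+d^2\phi^2},\qquad
\int F_d\,\d m=\frac1d.
\end{equation}
In particular, $\int\log(1-F_d)\,\d m\ge-c/d$.

(a) Set $D:=d^2$ and $L:=(p+2)D$. For a constant $A>0$ and $d>A$, let
$$
\tau_d(\phi):=\tau(\phi)\prod_j\big(1-(1-A^2/D)F_d(\phi-\phi_j)\big),
$$
so that $0<\tau_d\le\tau$. At $\phi=\phi_j+s/D$, the $j$-th factor is asymptotic to
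$(s^2/12+A^2)/D$. By \eqref{eq_Fejer} and dominated convergence, we get the weak limit
$$
\frac m{\tau_d}\to\frac m\tau+\sum_j\frac{\sqrt3}{A\tau(\phi_j)}\,\delta_{\phi_j}.
$$
Fix $A$ so large that the numbers $\gamma_j':=\gamma_j-\sqrt3/(A\tau(\phi_j))$ are
positive and have sum larger than $4/5$.

Next, let $\phi_{j,l}:=\phi_j+2\pi l/L$ and $\omega_l:=\frac DLF_D(2\pi l/L)$ for
$-L/2<l\le L/2$. Then $\sum_l\omega_l=1$ and $\sum_{|l|>K}\omega_l\le c/K$. For a large
integer $K$, chosen in (c) independently of $d$, we define
$$
\sigma_d:=\sum_j\gamma_j'\,
\frac{\sum_{|l|\le K}\omega_l\,\delta_{\phi_{j,l}}}{\sum_{|l|\le K}\omega_l},\qquad
\tilde\mu_d:=\frac m{\tau_d}+\sigma_d,\qquad
\mu_d:=\frac{\tilde\mu_d}{\tilde\mu_d(\T)}.
$$
Then $\tilde\mu_d\to\mu$ weakly. Hence (a) holds, and $\mu_d\in\mathscr C$ for large $d$.

(b) Here the constants may depend on $\mu,A,K$, but not on $d$ or $n$. It suffices to
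consider $n$ so large that $\deg\tau<n/2$ and $N:=\lfloor n/(4M(2K+1))\rfloor\ge2$. The
trigonometric polynomial
$$
Z(\phi):=\prod_j\prod_{|l|\le K}\big(1-F_N(\phi-\phi_{j,l})\big)
$$
has degree at most $n/4$, takes values in $[0,1]$, and vanishes on the support of
$\sigma_d$. Also, $\int\log Z\,\d m\ge-c/n$.

If $\deg\tau_d<n/2$, we apply Lemma \ref{lem_alpha} to $\tilde\mu_d$ with
$\tau_1=\tau_d$ and $\tau_2=\tau_dZ$. Since $\int\tau_2\,\d\tilde\mu_d=\int Z\,\d m\le1$,
we get $1+|\alpha_{n-1}|\le\e^{c/n}$.

Otherwise $n\le cd$, and we take $\tau_1=\tau$ and $\tau_2=\tau Z$. In this case
\eqref{eq_Fejer} gives $1-F_N\le c(1-F_d)$, and thus $(1-F_N)/(1-F_d)\le1+cF_d$. Keeping
only the factors with $l=0$ in $Z$, we obtain
$$
\int\tau_2\,\d\tilde\mu_d\le\int\prod_j\big(1+cF_d(\phi-\phi_j)\big)\,\d m
\le1+\frac cd\le1+\frac cn.
$$
So $|\alpha_{n-1}|\le c/n$ in both cases.

(c) Here $c$ is independent of $K$ and $d$, and norms are taken in $L^2(\tilde\mu_d)$.
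By \eqref{eq_Fejer}, we have $DF_D(\phi-\phi_j)\le c/\tau_d(\phi)$. Let $q$ be a
trigonometric polynomial of degree at most $D$, and let $n_j\in[2D,pD]$ be an integer.
The average over $L$ equidistant points integrates exactly all frequencies in $(-L,L)$.
The frequencies of $|q|^2F_D(\cdot-\phi_j)$ lie in this range, and those of
$\e^{in_j\phi}\bar qF_D(\cdot-\phi_j)$ lie in $[1,L-1]$. Therefore
$$
\sum_l\omega_l|q(\phi_{j,l})|^2\le c\|q\|^2\quad\hbox{and}\quad
\sum_l\omega_l\,\e^{in_j\phi_{j,l}}\,\overline{q(\phi_{j,l})}=0.
$$
Applying the Cauchy--Schwarz inequality to the terms $|l|>K$, we infer that
\begin{equation}\label{eq_cancel}
\Big|\sum_{|l|\le K}\omega_l\,\e^{in_j\phi_{j,l}}\,\overline{q(\phi_{j,l})}\Big|
\le cK^{-1/2}\|q\|.
\end{equation}

Now let $g$ be a Laurent polynomial of degree at most $D$ in $\e^{i\psi}$. Since
$\cos\psi$ is an affine function of $\cos\phi$, the decomposition of $g$ into even and
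odd parts reads $g=q_1+sq_2$. Here $q_1,q_2$ are trigonometric polynomials in $\phi$ of
degree at most $D$, and
$$
s(\phi):=\frac{\sin\psi}{\sin\phi}=\frac{a\sqrt{1-a^2\cos^2(\phi/2)}}{\sin(\phi/2)}\ge a.
$$
The two parts are orthogonal, so $\|q_1\|\le\|g\|$ and $\|q_2\|\le\|g\|/a$. Since
$a/\sqrt2\le\psi'(\phi_j)\le1$, the integer $n_j:=\lfloor pD\psi'(\phi_j)\rfloor$ belongs
to $[2D,pD]$. At the points $\phi_{j,l}$ with $|l|\le K$, Taylor's formula gives
$$
\e^{ipD\psi}=u_j\e^{in_j\phi}+O_K(1/D)\quad\hbox{and}\quad s=s(\phi_j)+O_K(1/D),
$$
with unimodular constants $u_j$. We use \eqref{eq_cancel} for $\sigma_d$, and the
Cauchy--Schwarz inequality for $m/\tau_d$ and for the error terms. This yields
$$
\Big|\int\e^{ipD\psi}\,\bar g\,\d\tilde\mu_d\Big|
\le\bigg(\Big(\int\frac{\d m}{\tau_d}\Big)^{1/2}+cK^{-1/2}+O_K(1/D)\bigg)\|g\|.
$$
We have $\int\d m/\tau_d\to1-\sum_j\gamma_j'<1/5$ and $\tilde\mu_d(\T)\to1$. So we can
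fix $K$ such that $\|\Pi_Dz^{pD}\|_{L^2(\mu_d')}<1/2$ for all large $d$, and (c) follows
from \eqref{eq_Pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Applying Lemma \ref{lem_release} to $\frac1{10}m+\frac9{10}\delta_\pi$ gives a measure
$\mu^{(1)}\in\mathscr C$ with $\alpha_n(\mu^{(1)})=O(1/n)$. Choose $\epsilon_n\in(0,1)$
with $|\alpha_n(\mu^{(1)})|<\epsilon_n$ for all $n$, and $\epsilon_n=h_0(n)/n$ for large
$n$. We construct by induction measures $\mu^{(k)}\in\mathscr C$ and times $n_k,n_k'>k$
such that $|\alpha_n(\mu^{(k)})|<\epsilon_n$ for all $n$, and such that the walk
associated with $\mu^{(k)}$ satisfies
\begin{equation}\label{eq_osc}
\P\Big(\frac{\X_{n_j}}{n_j}\le\frac1{2p}\Big)>\frac34\quad\hbox{and}\quad
\P\Big(\frac{\X_{n_j'}}{n_j'}<\frac1p\Big)<\frac14
\end{equation}
for all $j<k$.

Suppose $\mu^{(k)}$ is given. For its walk, $\Phi:=E_{\rm p}e_0^1$ satisfies
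$\|\Phi\|^2>4/5$ and $\chi_{>n/(2p)}U^n\Phi\to0$. Hence
$\liminf_n\P(\X_n/n\le1/(2p))\ge\|\Phi\|^2$, and we can choose $n_k$. Now apply Lemma
\ref{lem_release} to $\mu^{(k)}$. Since $h_0\to\infty$, part (b) gives
$|\alpha_n(\mu_d)|<\epsilon_n$ for all $n$ beyond a threshold independent of $d$. There
remain finitely many strict inequalities, which hold for $\mu^{(k)}$ and are stable under
weak convergence. By (a), they hold for $\mu_d$ when $d$ is large. We set
$\mu^{(k+1)}:=\mu_d$ and $n_k':=2pd^2$, and (c) completes the induction.

Let $(\alpha_n)$ be a limit point of the sequences $(\alpha_n(\mu^{(k)}))_n$ in the
compact set $\prod_n[-\epsilon_n,\epsilon_n]$. It satisfies \eqref{eq_h0}, so the
associated coin has the required decay. Its walk satisfies \eqref{eq_osc} for all $j$,
with non-strict inequalities. A limit law of $\X_n/n$ would thus give mass at least $3/4$
to $(-\infty,1/(2p)]$ and at most $1/4$ to $(-\infty,1/p)$, which is impossible.
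\end{proof}

\begin{Remark}
By Theorem \ref{thm_Konno}, the state $e_0^1$ in this example has a singular continuous
component. So the restriction to $\H_{\rm p}\oplus\H_\ac$ cannot be removed from Theorems
\ref{thm_general}(c) and \ref{thm_Konno}.
\end{Remark}

\end{document}
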